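\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\1}{\mathbf 1}
\newcommand{\el}{\mathrm{el}}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The optimal growth condition for the kinetic annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kinetic Langevin simulated annealing in $\R^d$, at inverse temperature $\ln(t)/c$, is shown to converge when every non-global minimum of the potential $U$ has depth less than $c$ and $U(x)-\frac{cd}{2}\ln\ln|x|\to+\infty$. No bound on the derivatives of $U$ is needed, and the Gibbs measure may be infinite at all temperatures. For $d\geqslant2$ the growth condition is optimal: the process can escape to infinity when this difference is bounded, however large. The proof combines a pathwise use of Jarzynski's identity with a hypocoercive estimate, and covers general monotone schedules. The same growth condition is shown to be sufficient for the overdamped process.
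\end{abstract}

\noindent\textbf{Keywords:} Langevin diffusion ; simulated annealing ; hypocoercivity ; Jarzynski identity

\medskip
\noindent\textbf{MSC class:} 60J60 ; 60H10

\section{Introduction and main results}

Simulated annealing minimizes a potential $U:\R^d\to\R$ by running a Markov process with instantaneous equilibrium $e^{-\beta_tU}$, while $\beta_t$ increases to infinity. It can fail in two ways: the process may freeze in a non-global minimum, or it may drift away to infinity.

Both obstructions were first studied for the overdamped process
\begin{equation}\label{over}
\dd X_t=-\tfrac12\beta_t\na U(X_t)\dd t+\dd B_t,\qquad \beta_t\simeq \ln(t)/c .
\end{equation}
On compact manifolds, Holley, Kusuoka and Stroock \cite{HKS} proved convergence when $c$ exceeds the critical height $c^*$ of $U$. On finite sets, Hajek \cite{Hajek} had identified the exact threshold as the largest depth of a non-global minimum. This can be smaller than $c^*$ when there are several global minima; see \cite{HwSh,Miclo2,WZ2} for overdamped diffusions in that regime.

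On $\R^d$, the growth conditions of \cite{CHS,Royer,Miclo} were relaxed by Zitt \cite{Zitt}. Fournier, Monmarch\'e and Tardif \cite{FMT} then proved convergence when $x\cdot\na U(x)\geqslant a/\ln|x|$ at infinity with $a>c(d-2)/2$, a constant which is sharp for this type of condition. They left open whether a bound $U(x)\geqslant a\ln\ln|x|$ on the potential itself is enough, even for a non-optimal $a$. The weakest condition known to us that does not involve derivatives is that of Fournier and Tardif \cite{FT}: $\int e^{-\alpha U}<\infty$ for some $\alpha>0$.

This paper deals mainly with the kinetic process $Z=(X,Y)$ given by
\begin{equation}\label{eq}
\dd X_t=Y_t\dd t,\qquad \dd Y_t=-\na U(X_t)\dd t-\gamma_tY_t\dd t+\sqrt{2\gamma_t/\beta_t}\,\dd B_t,
\end{equation}
whose energy is $H(x,y)=U(x)+|y|^2/2$. After the work of Monmarch\'e \cite{Mon} on essentially quadratic potentials, Journel and Monmarch\'e \cite[Theorem 1]{JM} proved that $H(Z_t)\to0$ in probability for logarithmic schedules, if $c>c^*$ and $\int e^{-\alpha U}<\infty$. Later works on kinetic and third-order dynamics \cite{HTW,WZ1} give rates, but for dissipative potentials with a bounded Hessian.

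We improve the theorem of \cite{JM} in three ways. First, integrability is replaced by a growth condition of order $\ln\ln|x|$, which we prove to be optimal for $d\geqslant2$. Second, $c^*$ is replaced by Hajek's depths. Third, the schedule is any monotone one, and the friction any subexponential one.

\begin{assumption}\label{A1}
\hspace{1em}
\begin{itemize}
\item $U\in\mathcal C^\infty(\R^d)$, $\min U=0$ and $U(x)\to\infty$ as $|x|\to\infty$.
\item $\beta:\R_+\to(0,\infty)$ is $\mathcal C^1$, non-decreasing and unbounded. We set
\[c=\limsup_{t\to\infty}\frac{\ln t}{\beta_t}\in[0,\infty].\]
\item $\gamma:\R_+\to(0,\infty)$ is continuous and $\ln\gamma_t=o(\beta_t)$.
\end{itemize}
\end{assumption}

We call the parameters \emph{standard} if $\beta_t=c^{-1}\ln(e^{c\beta_0}+t)$ and $\kappa\leqslant\gamma_t\leqslant L\beta_t$ for some $c,\beta_0,\kappa,L>0$. This includes the setting of \cite{JM}. Let $V(u)$ be the volume of $\{U\leqslant u\}$.

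\begin{assumption}\label{A2}
One of the following holds.
\begin{itemize}
\item[(a)] For some $\bar c\in(0,\infty)$, $\int_0^t(\gamma_s\beta_s)^{-1}\dd s=O(e^{\bar c\beta_t})$ and
\[\limsup_{u\to\infty}\Big(u-\frac{\bar cd}{2}\ln\ln V(u)\Big)=+\infty .\]
\item[(b)] $\int e^{-\alpha U}<\infty$ for some $\alpha>0$.
\end{itemize}
\end{assumption}

The first requirement of (a) holds for every $\bar c>c$, and with $\bar c=c$ for standard parameters. Condition (b) gives $V(u)=O(e^{\alpha u})$, whereas (a) allows $V$ to be doubly exponential. In particular (b) implies (a) when $c<\infty$, and it is only useful when $c=\infty$.

Let $\tilde c(x,y)$ be the infimum of $\max_\xi U-U(x)$ over continuous paths $\xi$ from $x$ to $y$. The depth of $x$, the cup of height $a$ around $x$, and the critical height are
\begin{gather*}
\mathrm D(x)=\inf\{\tilde c(x,y):U(y)<U(x)\},\qquad \mathrm C(x,a)=\{y:\tilde c(x,y)<a\},\\
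c^*=\sup_{x,y}\big(\tilde c(x,y)-U(y)\big).
\end{gather*}
Note that $\mathrm D(x)\leqslant c^*$ whenever $U(x)>0$. In all the statements below, the initial condition is arbitrary.

\begin{theorem}\label{Th}
Under Assumptions~\ref{A1} and \ref{A2}, suppose that $\mathrm D(x)<c$ for all $x$ such that $U(x)>0$. Then, for all $\delta>0$,
\[\PP\big(H(Z_t)\geqslant\delta\big)\underset{t\to\infty}\longrightarrow0 .\]
\end{theorem}

When $c=\infty$, for instance if $\beta_t\sim\sqrt{\ln t}$, the condition on the depths is void. When $c<\infty$ it is necessary, up to the case of equality.

\begin{theorem}\label{non}
Under Assumption~\ref{A1} with $c<\infty$, for all $\tilde x\in\R^d$ and $\delta>0$ there is $t_0$ such that
\[\PP\big(X_t\in\mathrm C(\tilde x,c+\delta)\ \ \forall t\geqslant t_0\big)>0 .\]
In particular the annealing fails if $U(\tilde x)>0$ and $\mathrm D(\tilde x)>c$ for some $\tilde x$.
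\end{theorem}

Non-convergence was proved in \cite{JM} under an additional condition on the interior of the cup. Our next result shows that Assumption~\ref{A2}(a) cannot be relaxed, even for potentials with bounded derivatives and very shallow wells.

\begin{theorem}\label{esc}
Let $d\geqslant2$, let the parameters be standard and let $\varepsilon,M>0$. There are a constant $M'$ and a potential $U$ satisfying Assumption~\ref{A1}, with bounded derivatives of every positive order and $c^*\leqslant\varepsilon$, such that
\[M\leqslant U(x)-\frac{cd}{2}\ln\ln|x|\leqslant M'\quad\text{for $|x|$ large},\qquad \PP\big(|X_t|\to\infty\big)>0 .\]
\end{theorem}

If $\varphi$ is non-decreasing and $U(x)\geqslant\varphi(|x|)$ at infinity, then $V(\varphi(r)-1)=O(r^d)$. Theorems~\ref{Th} and \ref{esc} therefore characterize the lower bounds that guarantee convergence.

\begin{corollary}\label{cor}
Let $d\geqslant2$, let the parameters be standard and let $\varphi:\R_+\to\R$ be non-decreasing. The kinetic annealing converges for every $U$ satisfying Assumption~\ref{A1}, $c^*<c$ and $U(x)\geqslant\varphi(|x|)$ at infinity if and only if
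\[\limsup_{r\to\infty}\Big(\varphi(r)-\frac{cd}{2}\ln\ln r\Big)=+\infty .\]
\end{corollary}

The method also answers the question of \cite{FMT} recalled above.

\begin{theorem}\label{thover}
Let $U$ be as in Assumption~\ref{A1}, and let $\beta_t=c^{-1}\ln(e^{c\beta_0}+t)$ with $c>c^*$ and $\beta_0>0$. If $U(x)-\frac{cd}{2}\ln\ln|x|\to+\infty$ as $|x|\to\infty$, then the solution of \eqref{over} satisfies $U(X_t)\to0$ in probability.
\end{theorem}

Some questions are not settled here. We do not treat the case where the largest depth is attained and equal to $c$; for the overdamped process, crossings at the critical constant depend on subexponential prefactors \cite[Theorem 2.6]{WZ2}. We do not claim that the growth condition is optimal for $d=1$ or for \eqref{over}, and we give no rate of convergence.

\medskip

Section~\ref{main} derives Theorems~\ref{Th} and \ref{non} from a few estimates, which are established in Sections~\ref{aux} and \ref{hypo}. Theorem~\ref{esc} is proved in Section~\ref{sesc}, and Theorem~\ref{thover} in Section~\ref{sover}.

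\section{Main steps of the proofs}\label{main}

We work throughout with upper bounds of the form $e^{S-\beta H}$ on the density of the process. By Jarzynski's identity, such a bound propagates along each path if $S$ is incremented by $\int H\dd\beta$. It forces $\beta H-S$ to be at most about the logarithm of the volume available to the process.

This logarithm is at most $\bar cd\beta/2$ because the motion is diffusive, and at most $\ln V(K)$ as long as the energy is below $K$. The derivative of $S/\beta$ with respect to $\beta$ is $(\beta H-S)/\beta^2$. Integrating the smaller of the two bounds gives $\frac{\bar cd}{2}\ln\ln V(K)$, which explains Assumption~\ref{A2}(a). This can be seen as a pathwise form of the entropy computation of Fournier and Tardif \cite{FT}, from whom we also take the localization on a torus.

Once the process is localized, hypocoercivity on one suitable time window makes $S/\beta$ small. The same propagation argument keeps it small forever.

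We write $H_t=H(Z_t)$ and $(\F_t)$ for the filtration. The letter $C$ denotes constants that may change from line to line.

\subsection{Domination by Gibbs weights}

The three lemmas below are proved in Section~\ref{aux}. They hold under Assumption~\ref{A1}, and also when the position lies in a flat torus $\T$ and $U\geqslant0$ is smooth on $\T$.

\begin{lemma}\label{basic}
The process \eqref{eq} does not explode. Moreover:
\begin{itemize}
\item[(i)] if $t\leqslant t'$, $\int_t^{t'}\gamma\leqslant1$, $0\leqslant\lambda\leqslant\beta_t$ and $\rho$ is $\F_t$-measurable, then
\[\PP\Big(\sup_{r\in[t,t']}H_r\geqslant\rho\,\Big|\,\F_t\Big)\leqslant e^{d+\lambda(H_t-\rho)};\]
\item[(ii)] for $s>0$, the law of $Z_s$ is equivalent to the Lebesgue measure.
\end{itemize}
\end{lemma}

We use (ii) in two ways. Up to an arbitrarily small mass, the law of $Z_s$ is bounded by a multiple of the uniform law on a ball. So it is enough to prove boundedness or convergence for processes started from such laws, at a time $s>0$ of our choice. Conversely, suppose that an event has positive probability for the process started at a time $s>0$ from some density. Then it has positive probability for every initial condition at time $0$.

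For $E\in\F_s$ and $S\in\R$, we say that $Z$ is \emph{$S$-dominated at time $s$ on $E$} if
\[\PP(E,\ Z_s\in\dd z)\leqslant e^{S-\beta_sH(z)}\dd z .\]
In this situation we set, for $t\geqslant s$,
\[S_t=S+\int_s^tH_r\,\dd\beta_r,\qquad \check B_t=B_t-B_s-\int_s^t\sqrt{2\gamma_r\beta_r}\,Y_r\dd r .\]

\begin{lemma}\label{jar}
Let $Z$ be $S$-dominated at time $s$ on $E$, and let $t\geqslant s$. For all measurable $g\geqslant0$ on the phase space and $F\geqslant0$ on $\mathcal C([s,t],\R^d)$,
\[\E\big[\1_E\,e^{\beta_tH_t-S_t}g(Z_t)F(\check B)\big]\leqslant\E[F(B-B_s)]\int g .\]
In particular, $Z$ is $S'$-dominated at time $t$ on $E\cap\{S_t\leqslant S'\}$, for all $S'\in\R$.
\end{lemma}

This is a form of the relations of Jarzynski \cite{Jar} and Crooks \cite{Crooks}.

\begin{lemma}\label{pers}
Suppose that $v=\ln\int e^{-\alpha H}<\infty$ for some $\alpha>0$, and set $b_t=\beta_t-\alpha$. Let $Z$ be $S$-dominated at time $s$ on $E$, with $b_s>0$. For $r\geqslant0$, let
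\[\ell=\frac{S+v+r}{b_s},\qquad E'=E\cap\{S_t+v\leqslant\ell b_t\ \ \forall t\geqslant s\}.\]
Then $\PP(E\setminus E')\leqslant2e^{-r}$ and, for $s\leqslant t\leqslant t'$ and $\delta>0$,
\[\PP\Big(E',\ \sup_{u\in[t,t']}H_u\geqslant\ell+\delta\Big)\leqslant\Big(1+\int_t^{t'}\gamma\Big)e^{d-\delta b_t}.\]
\end{lemma}

\subsection{Confinement to a compact set}

The following result needs no condition on the depths.

\begin{proposition}\label{conf}
Under Assumptions~\ref{A1} and \ref{A2}(a), $\sup_tH_t<\infty$ almost surely.
\end{proposition}

\begin{proof}
Start at a time $s$ with $\beta_s\geqslant2$ from the uniform law on a ball. The process is then $S$-dominated at time $s$ on the whole probability space, for some $S$. Set
\[a=\bar cd/2,\qquad b_t=\beta_t-1,\qquad w_t=b_tH_t-S_t,\qquad \bar H_t=S_t/b_t,\]
so that $\dd\bar H_t=w_t\,\dd b_t/b_t^2$. Lemma~\ref{jar} with $g(x,y)=g_0(x)e^{-H(x,y)}$ gives
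\begin{equation}\label{jar2}
\E\big[e^{w_t}g_0(X_t)F(\check B)\big]\leqslant(2\pi)^{d/2}\,\E[F(B-B_s)]\int g_0 .
\end{equation}

\emph{Step 1: two bounds on $w_t$.} Take $F=1$ and $g_0=\1_{\{U\leqslant K\}}/V(K)$ in \eqref{jar2}. Then
\[\xi^K_t:=\big(w_t-\ln V(K)\big)_+\1_{\{U(X_t)\leqslant K\}}\qquad\text{satisfies}\qquad\E\xi_t^K\leqslant(2\pi)^{d/2}.\]
For the second bound we use a forward--backward decomposition in the manner of Lyons and Zheng \cite{LZ}. Let
\[M_t=\int_s^t\frac{\dd B_r}{\sqrt{2\gamma_r\beta_r}},\qquad\check M_t=\int_s^t\frac{\dd\check B_r}{\sqrt{2\gamma_r\beta_r}},\qquad\theta_t^2=1+\int_s^t\frac{\dd r}{2\gamma_r\beta_r}.\]
By definition of $\check B$, we have $X_t=X_s+M_t-\check M_t$. Take $g_0(x)=\theta_t^{-d}e^{-|x|/\theta_t}$ and $F(\check B)=e^{|\check M_t|/\theta_t}$. The right-hand side of \eqref{jar2} is then bounded uniformly in $t$, and
\[g_0(X_t)F(\check B)\geqslant\theta_t^{-d}e^{-|X_s+M_t|/\theta_t}.\]
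Moreover $\theta_t^d\leqslant Ce^{ab_t}$ and $\E e^{|X_s+M_t|/\theta_t}\leqslant C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{xi}
\xi_t:=(w_t-ab_t)_+\qquad\text{satisfies}\qquad\sup_{t\geqslant s}\E e^{\xi_t/2}<\infty .
\end{equation}

\emph{Step 2: $\bar H$ controls $H$.} We have $\gamma_r\beta_r\leqslant Ce^{\beta_t/2}$ for $r\leqslant t$. Assumption~\ref{A2}(a) thus gives $t\leqslant Ce^{(\bar c+1/2)\beta_t}$. Define $t_n$ by $\int_s^{t_n}(1+\gamma)=n$, so that $n\leqslant Ce^{(\bar c+1)b_{t_n}}$. By \eqref{xi} and Lemma~\ref{basic}(i), the events
\[\big\{\xi_{t_n}\geqslant4(\bar c+1)b_{t_n}\big\}\qquad\text{and}\qquad\Big\{\sup_{[t_n,t_{n+1}]}H_r\geqslant H_{t_n}+2(\bar c+1)\Big\}\]
have probability at most $Cn^{-2}$. Since $H_t\leqslant\bar H_t+a+\xi_t/b_t$, the Borel--Cantelli lemma provides an almost surely finite $\zeta$ such that
\[H_t\leqslant\sup_{r\in[s,t]}\bar H_r+\zeta\qquad\text{for all }t\geqslant s.\]

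\emph{Step 3: conclusion.} Let $K$ be large and $\tau_K=\inf\{t\geqslant s:H_t\geqslant K\}$. For $t\leqslant\tau_K$ we have $w_t\leqslant\min(ab_t,\ln V(K))+\xi_t+\xi_t^K$. Hence, for such $t$,
\[\bar H_t\leqslant\bar H_s+\int_1^\infty\min\big(ab,\ln V(K)\big)\frac{\dd b}{b^2}+\zeta_K\leqslant a\ln\ln V(K)+C+\zeta_K,\]
where $\zeta_K=\int_s^\infty(\xi_t+\xi^K_t)\,\dd b_t/b_t^2$ has a mean bounded uniformly in $K$. Together with Step 2, this yields
\[\PP(\tau_K<\infty)\leqslant\PP\big(\zeta+\zeta_K\geqslant K-a\ln\ln V(K)-C\big).\]
By Assumption~\ref{A2}(a), the right-hand side vanishes along a sequence $K\to\infty$.
\end{proof}

\subsection{Position in a compact set}

In this subsection $U\geqslant0$ is smooth on a flat torus $\T$. A spectral gap would bring in $c^*$. We use instead the defective Poincar\'e inequality
\begin{equation}\label{N}
\int_\T f^2e^{-\beta U}\leqslant\Lambda\int_\T|\na f|^2e^{-\beta U}+\Xi\Big(\int_\T|f|e^{-\beta U}\Big)^2,\qquad f\in\mathcal C^1(\T).
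\end{equation}
When $\min U=0$, on $\T$ or on $\R^d$, define the elevation of $x$ by
\[\el(x)=\inf\{\tilde c(x,y):U(y)=0\}.\]
It is a continuous function of $x$.

\begin{lemma}\label{poin}
Suppose that $\min_\T U=0$ and $\max_\T\el<D$. For all $\varepsilon>0$ there is $C$ such that \eqref{N} holds for all $\beta\geqslant0$ with $\Lambda=Ce^{(D+\varepsilon)\beta}$ and $\Xi=Ce^{\varepsilon\beta}$.
\end{lemma}

\begin{proof}
This is a path argument in the spirit of \cite{HKS}; see also \cite[Section 2.3]{WZ2}. Given $x\in\T$, choose open balls $B_0\ni x,B_1,\dots,B_n$, each meeting the next, such that $U\leqslant U(x)+D$ on all of them, $U\geqslant U(x)-\varepsilon$ on $B_0$ and $U\leqslant\varepsilon/2$ on $B_n$. The Poincar\'e inequality on each ball gives
\[\int_{B_0}f^2\leqslant C\sum_i\int_{B_i}|\na f|^2+C\Big(\int_{B_n}|f|\Big)^2 .\]
Multiply by $\sup_{B_0}e^{-\beta U}\leqslant\min(1,e^{-\beta(U(x)-\varepsilon)})$. This bounds $\int_{B_0}f^2e^{-\beta U}$ by the right-hand side of \eqref{N}. Finitely many balls $B_0$ cover $\T$.
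\end{proof}

The next proposition is proved in Section~\ref{hypo}.

\begin{proposition}\label{relax}
Let $t\geqslant s+1$ and $\beta_s\geqslant1$. Suppose that \eqref{N} holds for all $\beta\in[\beta_s,\beta_t]$, with $\Lambda\geqslant1$, and that $Z$ is $S$-dominated at time $s$ on $E$. Set
\[A=\max_{r\in[s,t]}\frac{\beta_r}{\gamma_r}\big(2+\|\na^2U\|_\infty+\gamma_r\big)^2,\qquad Q=\exp\Big(S-\frac{t-s-1}{34A\Lambda}\Big)+\beta_t^{d/2}\,\Xi .\]
Let $J,r\geqslant0$. Then $Z$ is $(\ln Q+2J+r)$-dominated at time $t$ on an event obtained from $E\cap\{S_t-S\leqslant J\}$ by removing a set of probability at most $e^{-r}$.
\end{proposition}

\subsection{Localization and convergence}

Let $K>0$. Let $\chi_K$ be smooth, non-decreasing, $1$-Lipschitz, equal to the identity on $[0,K]$ and constant on $[K+1,\infty)$. The function $\chi_K\circ U$ is constant outside a compact set, so it defines a smooth potential $U^K$ on a large torus. The processes associated with $U$ and $U^K$, started from the same point with the same Brownian motion, coincide as long as $H<K$.

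Let $\el^K$ be the elevation for $U^K$. It satisfies $\el^K\leqslant\el$ and $\el^K\leqslant\max U^K-U^K$. Therefore
\begin{equation}\label{elK}
\max\el^K\leqslant\max_{\{U\leqslant K+1\}}\el,\qquad\max\el^K\leqslant\max\Big(\max_{\{U\leqslant u\}}\el,\ K+1-u\Big)\quad\text{for }u\leqslant K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th}]
We first check that $\el(x)<c$ for all $x$, which is clear if $c=\infty$. If $c<\infty$, then $\mathrm C(x,c)$ is the component of $\{U<U(x)+c\}$ containing $x$, and $U$ attains its minimum over this set at some point $y$. Suppose that $U(y)>0$. Since $\mathrm D(y)<c$, some path leads from $y$ to a strictly lower point and stays in $\{U<U(y)+c\}$, hence in $\mathrm C(x,c)$. This is impossible, so $U(y)=0$ and $\el(x)<c$.

Start at a large fixed time $s_0$ from the uniform law on a ball, and fix $\eta\in(0,1)$. Given $c'\in(0,c)$, call $[s,t]$ a \emph{window} if $t-s=e^{c'\beta_s}$ and $\beta_t\leqslant\beta_s+1$.

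There are arbitrarily late windows. Indeed, for $c''\in(c',c)$ there are arbitrarily large $T$ with $T\geqslant e^{c''\beta_T}$. Cut $[T/2,T]$ into $\lceil\beta_T\rceil$ equal intervals. On one of them $\beta$ increases by at most $1$, and for large $T$ this interval contains a window.

\emph{Step 1: localization.} We reduce to the case where $v=\ln\int e^{-\alpha H}<\infty$, and we find $K$ and $c'<c$ such that
\begin{equation}\label{loc}
\max\el^K<c',\qquad\PP\Big(\sup_{[s,t]}H_r\geqslant K\Big)\leqslant\eta\quad\text{for all late enough windows }[s,t].
\end{equation}

Under Assumption~\ref{A2}(a), Proposition~\ref{conf} gives $K$ with $\PP(\sup_tH_t\geqslant K)\leqslant\eta$, and the first bound in \eqref{elK} gives $c'$. Keeping $U^K$ fixed, add to $U$ a smooth non-negative function that vanishes near $\{U\leqslant K\}$ and grows linearly. Then $v<\infty$ with $\alpha=1$, and the process has only been changed on an event of probability at most $\eta$.

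Otherwise, Assumption~\ref{A2}(b) holds and $c=\infty$. Apply Lemma~\ref{pers} at time $s_0$ with $r$ so large that $2e^{-r}\leqslant\eta/2$ and $\ell\geqslant0$. Let $D=\max_{\{U\leqslant\ell+3\}}\el$, $K=\ell+D+3$ and $c'=D+2$. The second bound in \eqref{elK} gives $\max\el^K\leqslant D+1$. By Lemma~\ref{pers}, the probability in \eqref{loc} is at most $\eta/2+e^{(c'+o(1))\beta_s-(D+3)\beta_s}$. So \eqref{loc} holds.

\emph{Step 2: relaxation.} Let $\varepsilon>0$ be small enough that $\max\el^K<c'-2\varepsilon$, and let $[s,t]$ be a late window. By Lemmas~\ref{pers} and \ref{jar}, $Z$ is $C\beta_s$-dominated at time $s$ on an event of probability at least $1-\eta$, where $C$ does not depend on $s$.

Intersect this event with $\{H_s<K\}$. Apply Proposition~\ref{relax} to the process with potential $U^K$ started from $Z_s$, with $J=K$ and $e^{-r}=\eta$. We have $A=e^{o(\beta_s)}$, and Lemma~\ref{poin} gives $\Lambda=Ce^{(c'-\varepsilon)\beta_t}$ and $\Xi=Ce^{\varepsilon\beta_t}$. Hence, for $s$ large,
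\[Q\leqslant\exp\big(C\beta_s-e^{(\varepsilon-o(1))\beta_s}\big)+C\beta_t^{d/2}e^{\varepsilon\beta_t}\leqslant e^{2\varepsilon\beta_t}.\]
On $\{\sup_{[s,t]}H_r<K\}$ the two processes coincide and $\int_s^tH_r\dd\beta_r\leqslant K$. So $Z$ is $3\varepsilon\beta_t$-dominated at time $t$ on an event of probability at least $1-3\eta$.

\emph{Step 3: persistence.} Apply Lemma~\ref{pers} at time $t$, with $2e^{-r}=\eta$. If the window is late enough then $\ell\leqslant4\varepsilon$, and
\[\PP(H_u\geqslant5\varepsilon)\leqslant4\eta+e^{d-\varepsilon b_u}\qquad\text{for all }u\geqslant t.\]
For the original process we get $\limsup_u\PP(H_u\geqslant5\varepsilon)\leqslant5\eta$. This holds for all $\eta$ and all small enough $\varepsilon$, which proves the theorem.
\end{proof}

\subsection{Non-convergence with fast cooling schedules}

\begin{proof}[Proof of Theorem~\ref{non}]
We prove the statement with $4\delta$ in place of $\delta$. Increasing $U$ outside a large ball, we may assume that $\int e^{-H}<\infty$. Fix a ball centred at $(\tilde x,0)$ on which $H\leqslant U(\tilde x)+\delta$, and start at time $s$ from the uniform law on it. The process is $S$-dominated with $S=\beta_s(U(\tilde x)+\delta)+C$. For $s$ large, Lemma~\ref{pers} with $r=2$ applies with $\ell\leqslant U(\tilde x)+2\delta$.

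Define $t_n$ by $\int_s^{t_n}(1+\gamma)=n$. Then $n+1\leqslant Ce^{(c+\delta)b_{t_n}}$ with $C$ independent of $s$, and
\[\PP\Big(\sup_{t\geqslant s}H_t\geqslant U(\tilde x)+c+4\delta\Big)\leqslant2e^{-2}+2e^d\sum_{n\geqslant0}e^{-(c+2\delta)b_{t_n}}.\]
By dominated convergence, the sum vanishes as $s\to\infty$. So for $s$ large, with positive probability, the continuous path $X$ never leaves $\mathrm C(\tilde x,c+4\delta)$. Lemma~\ref{basic}(ii) extends this to any initial condition. Finally, $U\geqslant U(\tilde x)$ on $\mathrm C(\tilde x,a)$ when $a\leqslant\mathrm D(\tilde x)$, which gives the last claim.
\end{proof}

\section{Auxiliary results}\label{aux}

\subsection{Short-time estimates}

\begin{proof}[Proof of Lemma~\ref{basic}]
Let $L_r$ be the generator of \eqref{eq} at time $r$. For $0\leqslant\lambda\leqslant\beta_r$,
\[L_re^{\lambda H}=\lambda\gamma_r\Big(\frac d{\beta_r}-\Big(1-\frac\lambda{\beta_r}\Big)|y|^2\Big)e^{\lambda H}\leqslant d\gamma_re^{\lambda H}.\]
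So $\exp(\lambda H_r-d\int_t^r\gamma)$, $r\geqslant t$, is a non-negative local supermartingale. The maximal inequality gives non-explosion and (i).

For (ii), compare $Z$ with the solution of \eqref{eq} for $U=0$, started from the same point. By Girsanov's theorem, their laws on $[0,s]$ are equivalent up to the exit from any ball. Since neither process explodes, they are equivalent. At time $s$, the second process has a non-degenerate Gaussian law (projected on the torus if necessary).
\end{proof}

\subsection{Reversed friction and energy bounds}\label{rev}

\begin{proof}[Proof of Lemma~\ref{jar}]
Set $W=\beta_tH_t-\beta_sH_s-\int_s^tH_r\dd\beta_r=\int_s^t\beta_r\dd H_r$. By It\^o's formula,
\[W=\int_s^t\sqrt{2\gamma_r\beta_r}\,Y_r\cdot\dd B_r-\int_s^t\gamma_r\beta_r|Y_r|^2\dd r+d\int_s^t\gamma_r\dd r .\]
Suppose first that $\na^2U$ is bounded. Then $\exp(W-d\int_s^t\gamma)$ is a Girsanov density under which $\check B$ is a Brownian motion, and
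\[\dd X_r=Y_r\dd r,\qquad\dd Y_r=-\na U(X_r)\dd r+\gamma_rY_r\dd r+\sqrt{2\gamma_r/\beta_r}\,\dd\check B_r .\]
Let $\Phi_t$ be the flow of this equation from time $s$ to time $t$, driven by $B$. The noise is additive and the drift is Lipschitz with divergence $d\gamma_r$. Hence $\Phi_t$ is a diffeomorphism with Jacobian determinant $\exp(d\int_s^t\gamma)$. A change of variables gives, for measurable $f\geqslant0$,
\begin{equation}\label{ident}
\int f(z)\,\E_{s,z}\big[e^Wg(Z_t)F(\check B)\big]\dd z=\E\Big[F(B-B_s)\int f\big(\Phi_t^{-1}(z)\big)g(z)\dd z\Big],
\end{equation}
where $\E_{s,z}$ refers to the process started from $z$ at time $s$.

For a general $U$, apply \eqref{ident} with $f=1$ to a compactly supported potential equal to $U$ on the ball of radius $n$. Restrict the left-hand side to the paths whose position stays in this ball, and let $n\to\infty$. This gives \eqref{ident} for $f=1$, with $\leqslant$ in place of equality. The first claim now follows from the Markov property and the domination at time $s$. For the second, take $F=1$ and replace $g$ by $ge^{-\beta_tH}$.
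\end{proof}

\begin{proof}[Proof of Lemma~\ref{pers}]
Let $\xi_t=b_tH_t-S_t-v$. Lemma~\ref{jar} with $g=e^{-\alpha H-v}$ gives $\E[\1_Ee^{\xi_t}]\leqslant1$. Since $\dd\big((S_t+v)/b_t\big)=\xi_t\dd b_t/b_t^2$, we have for all $t\geqslant s$
\[\frac{S_t+v}{b_t}\leqslant\frac{S+v+\zeta}{b_s},\qquad\zeta=\int_s^\infty(\xi_u)_+\frac{b_s\,\dd b_u}{b_u^2}.\]
Here $\zeta$ is an average with respect to a probability measure. Jensen's inequality gives $\E[\1_Ee^\zeta]\leqslant2$, and the first claim follows.

For the second, cut $[t,t']$ into at most $1+\int_t^{t'}\gamma$ intervals on which $\int\gamma\leqslant1$. Let $u$ be the left end of one of them. By Lemma~\ref{basic}(i) with $\lambda=b_u$, its contribution is at most
\[e^d\,\E\big[\1_E\1_{\{S_u+v\leqslant\ell b_u\}}e^{b_u(H_u-\ell-\delta)}\big]\leqslant e^{d-\delta b_u}\E[\1_Ee^{\xi_u}]\leqslant e^{d-\delta b_t}.\qedhere\]
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-hypocoercivity}\label{hypo}

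We use a modified $H^1$ norm as in \cite{Vil,Mon,JM}, with a time-dependent weight as in \cite{Her}. The difference is that we study the law weighted by $\exp(-\int H\dd\beta)$, relative to the unnormalized measure $\nu_r=e^{-\beta_rH}\dd z$. This measure decreases in time, so the cooling creates no error term. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\nu_r)$ at the current time $r$.

\begin{proof}[Proof of Proposition~\ref{relax}]
For a function $h_s$, set $h_r=\E[h_s\circ\Phi_r^{-1}]$. By \eqref{ident}, for all bounded $g$,
\begin{equation}\label{FK}
\int h_s(z)\,\E_{s,z}\big[e^{-\int_s^rH_u\dd\beta_u}g(Z_r)\big]\nu_s(\dd z)=\int g\,h_r\,\dd\nu_r .
\end{equation}
With Jensen's inequality, this shows that $h_s\mapsto h_r$ is a contraction from $L^1(\nu_s)$ to $L^1(\nu_r)$, and from $L^2(\nu_s)$ to $L^2(\nu_r)$. We claim that
\begin{equation}\label{decay}
\|h_t\|^2\leqslant e^{-(t-s-1)/(34A\Lambda)}\|h_s\|^2+\beta_t^{d/2}\,\Xi\,\Big(\int|h_s|\dd\nu_s\Big)^2 .
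\end{equation}
By density and homogeneity, we may assume that $h_s\in\mathcal C_c^\infty$ and $\int|h_s|\dd\nu_s\leqslant1$.

The inverse flow $\Phi_r^{-1}$ solves the time-reversed equation. Its noise is additive, and its drift has bounded derivatives of every positive order. So $h_r$ is smooth with bounded derivatives, which justifies the computations below. It solves the Kolmogorov equation
\[\partial_rh=L_r^*h,\qquad L_r^*=-y\cdot\na_x+(\na U-\gamma_ry)\cdot\na_y+\gamma_r\beta_r^{-1}\Delta_y .\]
Moreover $\langle f,L_r^*f\rangle=-\gamma_r\beta_r^{-1}\|\na_yf\|^2$ for every $f$ of this regularity.

Let $m_r=2+\|\na^2U\|_\infty+\gamma_r$. Since $\nu_r$ is non-increasing,
\[\frac{\dd}{\dd r}A\|h\|^2\leqslant-2m_r^2\|\na_yh\|^2 .\]
Let $\theta_r=\frac12\min(r-s,1)$ and $p=\na_yh+\theta\na_xh$. Differentiating the equation for $h$ gives
\[\partial_rp=L_r^*p-(1-\theta')\na_xh+(\theta\na^2U-\gamma_r)\na_yh .\]
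We use $\theta\na_xh=p-\na_yh$ and $0\leqslant\theta,\theta'\leqslant1/2$ to get
\begin{align*}
\frac{\dd}{\dd r}\theta\|p\|^2&\leqslant(3\theta'-2)\|p\|^2+2(1-\theta')\langle p,\na_yh\rangle+2\theta\langle p,(\theta\na^2U-\gamma_r)\na_yh\rangle\\
&\leqslant-\tfrac12\|p\|^2+m_r\|p\|\,\|\na_yh\|\leqslant-\tfrac14\|p\|^2+m_r^2\|\na_yh\|^2 .
\end{align*}
Hence $N=A\|h\|^2+\theta\|p\|^2$ satisfies $N'\leqslant-I$, where $I=\frac14\|p\|^2+4\|\na_yh\|^2$.

Apply the Gaussian Poincar\'e inequality in $y$, and \eqref{N} to the Gaussian average of $h$ in $y$. Since $\int|h_r|\dd\nu_r\leqslant1$ and $\beta_r,\Lambda\geqslant1$, this gives
\[\|h\|^2\leqslant\Lambda\|\na h\|^2+\beta_t^{d/2}\,\Xi .\]
For $r\geqslant s+1$ we have $\na_xh=2(p-\na_yh)$, so $\|\na h\|^2\leqslant8\|p\|^2+9\|\na_yh\|^2$. As $A\Lambda\geqslant1$, we obtain $N\leqslant34A\Lambda I+A\beta_t^{d/2}\Xi$. Since $N_{s+1}\leqslant N_s=A\|h_s\|^2$, Gronwall's lemma proves \eqref{decay}.

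Now let $h_s$ be the density of $\PP(E,Z_s\in\cdot)$ with respect to $\nu_s$. Then $h_s\leqslant e^S$ and $\int h_s\dd\nu_s\leqslant1$, so $\|h_t\|^2\leqslant Q$. By \eqref{FK}, the law of $Z_t$ restricted to $E\cap\{S_t-S\leqslant J\}$ is at most $e^Jh_t\nu_t$. The part of this event where $h_t(Z_t)>Qe^{J+r}$ thus has probability at most $e^{-r}$. On the rest, $Z$ is $(\ln Q+2J+r)$-dominated.
\end{proof}

\section{Escape to infinity at the critical growth}\label{sesc}

This section proves Theorem~\ref{esc}. The potential is a staircase with two walls between consecutive steps. A spherical wall holds the process until a prescribed time. Behind it stands a corrugated wall, whose area is comparable to the volume it encloses and whose height is just below $c$. The process crosses this wall outwards but does not find its way back, because the next step is much larger. A narrow notch in each wall makes $c^*$ small, and is too narrow to be used.

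We may assume that $\varepsilon<c/4$. Constants do not depend on the index $k$.

\subsection{The potential}

Let $R_k=e^{k^2}$ and $\lambda_k=2k(k+d+2)/c$. Define $T_k$, $\Delta_k$, $D_k$ and $D_k'$ by $\beta_{T_k}=\lambda_k$ and
\begin{equation}\label{par}
\lambda_k\Delta_k=d(2k+1)-2\sqrt k,\qquad\lambda_k(c-D_k)=k^2+\sqrt k,\qquad\lambda_k(c-D_k')=\sqrt k .
\end{equation}
Thus $\Delta_k=cd/k+O(k^{-3/2})$, $D_k\to c/2$ and $D_k'\to c$. We only consider $k\geqslant k_0$, where $k_0$ is so large that $0<\Delta_k<\varepsilon/2$, $\varepsilon<D_k<3c/4<D'_k$, $48R_k<R_{k+1}$ and $\lambda_k>\beta_0+2$.

Let $\omega:\R\to[0,1]$ be smooth, even, non-increasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Set $\bar\omega(r)=\omega(\min(r,0))$. Let $\chi:\R^d\to[0,1]$ be smooth, supported in the unit ball, with $\chi(0)=1$. With $e_1$ the first basis vector, define for $x\neq0$
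\[\psi_k(x)=|x|-R_k,\qquad\phi_k(x)=\frac{|x|}{R_k}-10+4\sin\Big(\frac{R_kx_1}{|x|}\Big),\qquad\chi_k(x)=\chi\Big(R_k\Big(\frac x{|x|}-e_1\Big)\Big).\]
The notched heights are $\hat D_k=(1-\chi_k)D_k+\varepsilon\chi_k$ and $\hat D'_k=(1-\chi_k)D'_k+\varepsilon\chi_k$. They are constant along rays from the origin, while $\psi_k$ and $\phi_k$ increase along rays.

Let $U_0$ be smooth, radial, non-decreasing in $|x|$, zero only at the origin, and equal to a constant $u_{k_0}$ for $|x|\geqslant1$. Set $u_{k+1}=u_k+\Delta_k$ and
\[U=U_0+\sum_{k\geqslant k_0}\Big(\hat D_k\,\omega(\psi_k)+(\hat D_k'-\Delta_k)\,\omega(\phi_k)+\Delta_k\,\bar\omega(\phi_k)\Big).\]
The wall $\{|\phi_k|\leqslant2\}$ lies in $\{4R_k\leqslant|x|\leqslant16R_k\}$, and $U=u_k$ on the annuli
\[\{16R_{k-1}\leqslant|x|\leqslant R_k-2\}\qquad\text{and}\qquad\{R_k+2\leqslant|x|\leqslant4R_k\}.\]
The derivatives of $R_kx/|x|$ are bounded on $\{|x|\geqslant R_k/2\}$, uniformly in $k$. So all derivatives of $U$ of positive order are bounded. Since $u_k-u_{k_0}=cd\ln k+O(1)$, the function $U-\frac{cd}2\ln\ln|x|$ is bounded at infinity. It is larger than $M$ there if $u_{k_0}$ is chosen large enough.

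Along a ray, $U$ is monotone on each side of the crest of each wall. From any point outside the unit ball, one can therefore move along a ray, without increasing $U$, to a sphere on which $U=u_k$. One then follows this sphere to the half-line $\R_+e_1$, and this half-line to the origin, staying below $u_k+\varepsilon$. Hence $\el\leqslant\varepsilon$. The origin being the only global minimizer, $c^*\leqslant\varepsilon$.

\subsection{The potential seen during one stage}

For $k>k_0$, let $O_k=\{\phi_{k-1}>0,\ \psi_{k+1}<0\}$. On the torus $\T_k=[-2R_{k+1},2R_{k+1})^d$, define
\[U_k=\begin{cases}c-(c-\hat D'_{k-1}+\Delta_{k-1})\,\omega(\phi_{k-1})&\text{on }\{\phi_{k-1}\leqslant0\},\\ U-u_k&\text{on }O_k,\\ c-(c-\hat D_{k+1}-\Delta_k)\,\omega(\psi_{k+1})&\text{on }\{\psi_{k+1}\geqslant0\},\end{cases}\]
and $U_k(0)=c$. This potential is smooth and non-negative, and its Hessian is bounded uniformly in $k$.

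\begin{lemma}\label{poin2}
For $k$ large and $0\leqslant\beta\leqslant\lambda_k$, $U_k$ satisfies \eqref{N} with
\[\Lambda=Ce^{c\lambda_k-\sqrt k},\qquad\Xi=CR_k^{-d}e^{-2\sqrt k}.\]
\end{lemma}

\begin{proof}
Let $\mathcal E=\int|\na f|^2e^{-\beta U_k}$. Split $\T_k$ into $\mathcal A=\{\phi_k\leqslant0\}$ and $\mathcal A'=\{\phi_k>0\}$. Let $m$ and $m'$ be the Lebesgue averages of $f$ over
\[\mathcal B=\{2R_k\leqslant|x|\leqslant3R_k\}\subset\mathcal A,\qquad\mathcal B'=\{R_{k+1}/3\leqslant|x|\leqslant R_{k+1}/2\}\subset\mathcal A'.\]
We have $U_k=0$ on $\mathcal B$, $U_k=\Delta_k$ on $\mathcal B'$ and $U_k\geqslant\Delta_k$ on $\mathcal A'$.

\emph{Step 1: inside each part.} Fix a unit vector $\theta$. Let $I=\{r:r\theta\in\mathcal A\}$, an interval contained in $[0,16R_k]$, and let $w(r)=r^{d-1}e^{-\beta U_k(r\theta)}$. For $r\in I$ and $r'\in[2R_k,3R_k]$,
\[w(r)\big(f(r\theta)-f(r'\theta)\big)^2\leqslant\Big|\int_r^{r'}\frac{w(r)}{w(\rho)}\dd\rho\Big|\int_I|\na f(\rho\theta)|^2w(\rho)\dd\rho .\]
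For $\rho$ between $r$ and $r'$, we have $r\leqslant8\rho$. We also have $U_k(\rho\theta)\leqslant U_k(r\theta)$, except possibly when $|\rho-R_k|\leqslant2$, in which case $U_k(\rho\theta)\leqslant D_k$. So the first factor on the right is at most $C(R_k+e^{\beta D_k})$.

Average over $r'$ and integrate over $r$ and $\theta$. Then use $\int_Iw\leqslant CR_k^d$ and the Poincar\'e inequality $\int_{\mathcal B}(f-m)^2\leqslant CR_k^2\int_{\mathcal B}|\na f|^2$, which holds because $d\geqslant2$. This gives
\[\int_{\mathcal A}(f-m)^2e^{-\beta U_k}\leqslant C\big(R_k^2+R_ke^{\beta D_k}\big)\mathcal E .\]
The same argument applies to $U_k-\Delta_k$ on $\mathcal A'$, where there is no wall to cross:
\[\int_{\mathcal A'}(f-m')^2e^{-\beta U_k}\leqslant CR_{k+1}^2\,\mathcal E .\]

\emph{Step 2: across the corrugated wall.} There are at least $R_k^d/C$ disjoint balls $B_j$ of radius $101$ centred in
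\[\{9.5R_k\leqslant|x|\leqslant10.5R_k,\ |x_1|\leqslant|x|/2\}.\]
On them $U_k\leqslant D_k'$. From the centre of $B_j$, move towards the $e_1$-axis along a great circle of the sphere $\{|x|=\text{const}\}$. The argument of the sine in $\phi_k$ varies at speed at least $1/14$. So within distance $100$, $\phi_k$ takes a value $\leqslant-3.5$ and a value $\geqslant3.5$.

As $\na\phi_k$ is bounded, $B_j$ contains two balls of radius $1/C$: a ball $B_j^-\subset\mathcal A$ where $U_k=0$, and a ball $B_j^+\subset\mathcal A'$ where $U_k=\Delta_k$. The Poincar\'e inequality on $B_j$ gives
\[(m-m')^2\leqslant C\Big(\int_{B_j^-}(f-m)^2+\int_{B_j}|\na f|^2+\int_{B_j^+}(f-m')^2\Big).\]
Summing over $j$ and using Step 1, then \eqref{par},
\[R_k^d(m-m')^2\leqslant C\big(R_k^2+R_ke^{\beta D_k}+e^{\beta D_k'}+R_{k+1}^2e^{\beta\Delta_k}\big)\mathcal E\leqslant Ce^{c\lambda_k-\sqrt k}\,\mathcal E .\]

\emph{Step 3: conclusion.} By \eqref{par}, $R_k^d\leqslant R_{k+1}^de^{-\beta\Delta_k}$. The two steps therefore give
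\[\int f^2e^{-\beta U_k}\leqslant Ce^{c\lambda_k-\sqrt k}\,\mathcal E+CR_{k+1}^de^{-\beta\Delta_k}(m')^2 .\]
Finally, $|m'|\leqslant CR_{k+1}^{-d}e^{\beta\Delta_k}\int|f|e^{-\beta U_k}$ and $R_{k+1}^{-d}e^{\lambda_k\Delta_k}=R_k^{-d}e^{-2\sqrt k}$.
\end{proof}

\subsection{Climbing the staircase}

Call an event $E_k\in\F_{T_{k-1}}$ \emph{$k$-good} if $\phi_{k-1}(X_{T_{k-1}})\geqslant1$ and $|X_{T_{k-1}}|\leqslant R_k$ on $E_k$, and
\[\PP(E_k,\ Z_{T_{k-1}}\in\dd z)\leqslant e^{k^{1/4}}R_k^{-d}e^{-\lambda_{k-1}(H(z)-u_k)}\dd z .\]

\begin{lemma}\label{step}
For $k$ large, every $k$-good event $E_k$ contains a $(k+1)$-good event $E_{k+1}$ such that $\PP(E_k\setminus E_{k+1})\leqslant5k^{-2}$, on which $X_t\in O_k$ for all $t\in[T_{k-1},T_k]$.
\end{lemma}

\begin{proof}
On $E_k$, let $\tilde Z=(\tilde X,\tilde Y)$ be the process with potential $U_k$, started from $Z_{T_{k-1}}$ and driven by $B$. It coincides with $Z$ until it leaves $O_k$. It is $S$-dominated at time $T_{k-1}$ on $E_k$, with $S=k^{1/4}-dk^2$. In this proof, $S_t$ refers to $\tilde Z$.

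\emph{Step 1: domination during the stage.} Apply Lemma~\ref{pers} with $\alpha=1$ and $r=2\ln k$. Here $v\leqslant d(k+1)^2+C$, so $S+v+r\leqslant Ck$. Outside an event of probability $2k^{-2}$,
\[S_{T_k}-S\leqslant r+(S+v+r)\frac{\lambda_k-\lambda_{k-1}}{\lambda_{k-1}-1}\leqslant2\ln k+C\leqslant J:=3\ln k .\]
Let $G=E_k\cap\{S_{T_k}-S\leqslant J\}$. Since $S_t$ is non-decreasing, Lemma~\ref{jar} gives, for $t\in[T_{k-1},T_k]$,
\[\PP(G,\ \tilde Z_t\in\dd x\,\dd y)\leqslant k^3e^{k^{1/4}}R_k^{-d}e^{-\beta_t(U_k(x)+|y|^2/2)}\dd x\,\dd y .\]

\emph{Step 2: no exit from $O_k$.} Set
\[g=|\na\phi_{k-1}|\1_{\{0\leqslant\phi_{k-1}\leqslant1\}}+\1_{\{-1\leqslant\psi_{k+1}\leqslant0\}}.\]
If $\tilde X$ leaves $O_k$ before $T_k$, it passes across one of these two layers, and therefore $\int_{T_{k-1}}^{T_k}g(\tilde X_t)|\tilde Y_t|\dd t\geqslant1$. We have
\[\int g\,e^{-\beta U_k}\leqslant C\Big(R_{k-1}^de^{-\beta(D_{k-1}'-\Delta_{k-1})}+R_{k+1}^{d-1}e^{-\beta(D_{k+1}+\Delta_k)}+e^{-\beta\varepsilon/2}\Big).\]
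The last term accounts for the notches, in which $U_k\geqslant\varepsilon/2$. The notch in the spherical layer has volume $O(1)$. The notch in the corrugated layer has volume $O(R_{k-1})$, but there $|\na\phi_{k-1}|=O(1/R_{k-1})$, because $|\na(x_1/|x|)|\leqslant|e_1-x/|x||/|x|$.

Since $\dd t=ce^{c\beta_t}\dd\beta_t$, we have $\int_{T_{k-1}}^{T_k}e^{-q\beta_t}\dd t\leqslant c\lambda_ke^{\lambda_k(c-q)}$ for $q\leqslant c$. Next, \eqref{par} and $\lambda_k/\lambda_{k\pm1}=1\mp2/k+O(k^{-2})$ give
\begin{align*}
R_k^{-d}R_{k-1}^d\,e^{\lambda_k(c-D'_{k-1}+\Delta_{k-1})}&=e^{-\sqrt k+O(1)},\\
R_k^{-d}R_{k+1}^{d-1}\,e^{\lambda_k(c-D_{k+1}-\Delta_k)}&=e^{-2k+3\sqrt k+O(1)},\\
R_k^{-d}\,e^{\lambda_k(c-\varepsilon/2)}&=e^{(2-d-\varepsilon/c)k^2+O(k)}.
\end{align*}
Recall that $d\geqslant2$. By Step 1 and Markov's inequality, the part of $G$ on which $\tilde X$ leaves $O_k$ before $T_k$ has probability at most $Ck^5e^{k^{1/4}-\sqrt k}\leqslant k^{-2}$.

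\emph{Step 3: relaxation.} Apply Proposition~\ref{relax} on $[T_{k-1},T_k]$, with $r=2\ln k$ and the constants of Lemma~\ref{poin2}. We have $A\leqslant Ck^4$ and $T_k-T_{k-1}-1\geqslant e^{c\lambda_k}/2$. Hence
\[Q\leqslant R_k^{-d}\exp\Big(k^{1/4}-\frac{e^{\sqrt k}}{Ck^4}\Big)+Ck^dR_k^{-d}e^{-2\sqrt k}\leqslant Ck^dR_k^{-d}e^{-2\sqrt k}.\]
We obtain an event $G'\subset E_k$, with $\PP(E_k\setminus G')\leqslant4k^{-2}$, on which $X$ stays in $O_k$ during the stage and
\begin{align*}
\PP(G',\ Z_{T_k}\in\dd z)&\leqslant Ck^{d+8}R_k^{-d}e^{-2\sqrt k}e^{-\lambda_k(H(z)-u_k)}\dd z\\
&=Ck^{d+8}R_{k+1}^{-d}e^{-\lambda_k(H(z)-u_{k+1})}\dd z .
\end{align*}
The set $O_k\cap\{\phi_k<1\}$ has volume $O(R_k^d)$, and $U\geqslant u_k$ on it. So the first line gives $\PP(G',\phi_k(X_{T_k})<1)\leqslant k^{-2}$. By the second line, $E_{k+1}=G'\cap\{\phi_k(X_{T_k})\geqslant1\}$ is $(k+1)$-good.
\end{proof}

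\begin{proof}[Proof of Theorem~\ref{esc}]
Fix a large $k$. Start at time $T_{k-1}$ with $X$ uniform on $\{R_k/3\leqslant|x|\leqslant R_k/2\}$ and $Y$ an independent centred Gaussian vector with covariance $\lambda_{k-1}^{-1}I_d$. The density is at most $Ck^dR_k^{-d}e^{-\lambda_{k-1}(H-u_k)}$, so the whole probability space is $k$-good.

By Lemma~\ref{step}, with probability at least $1-5\sum_{j\geqslant k}j^{-2}>0$, we have $|X_t|\geqslant4R_{j-1}$ for all $j\geqslant k$ and $t\in[T_{j-1},T_j]$. Lemma~\ref{basic}(ii) extends the positivity of $\PP(|X_t|\to\infty)$ to any initial condition.
\end{proof}

\section{The overdamped process}\label{sover}

We use two results of Fournier and Tardif, valid for $U$ as in Assumption~\ref{A1} and $\beta_t=c^{-1}\ln(e^{c\beta_0}+t)$ with $c>c^*$. The solution of \eqref{over} does not explode \cite[Appendix]{FT}. Moreover, by \cite[Proposition 2]{FT}, for every starting point and every $\delta>0$,
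\[\PP\Big(\liminf_{s\to\infty}|X_s|<\infty,\ U(X_t)>\delta\Big)\underset{t\to\infty}\longrightarrow0 .\]

\begin{proof}[Proof of Theorem~\ref{thover}]
It remains to prove that $\liminf|X_t|<\infty$ almost surely. By Girsanov's theorem $X_s$ has a density for $s>0$. So we may start at a time $s$ with $\beta_s\geqslant1$ from the uniform law on a ball.

Set $\check B_t=B_t-B_s-\int_s^t\beta_r\na U(X_r)\dd r$. When $\na^2U$ is bounded, $\check B$ is a Brownian motion under the density
\[\exp\Big(\int_s^t\beta_r\,\dd\big(U(X_r)\big)-\frac12\int_s^t\beta_r\Delta U(X_r)\dd r\Big).\]
Furthermore $\dd X_r=\frac12\beta_r\na U(X_r)\dd r+\dd\check B_r$, and the flow of this equation has Jacobian determinant $\exp(\frac12\int_s^t\beta_r\Delta U(X_r)\dd r)$. The proof in Section~\ref{rev} therefore gives Lemma~\ref{jar} for \eqref{over}, with $U$ in place of $H$.

Let $a=cd/2$, $w_t=\beta_tU(X_t)-S_t$ and $\bar U_t=S_t/\beta_t$. Since $X_t-X_s=(B_t-B_s+\check B_t)/2$, the proof of \eqref{xi} applies with $\theta_t^2=1+t$. We also apply Lemma~\ref{jar} with $g(x)=(1+|x|)^{-d-1}$. Together these give a process $\xi_t\geqslant0$ with bounded mean such that
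\begin{equation}\label{wover}
w_t\leqslant\min\big(a\beta_t,\ (d+1)\ln(1+|X_t|)\big)+\xi_t .
\end{equation}
Almost surely $\int_s^\infty\xi_t\dd\beta_t/\beta_t^2<\infty$. We now argue pathwise, and $\zeta$ denotes finite random constants.

Call $t$ \emph{regular} if $\xi_t\leqslant\beta_t$. There are arbitrarily large regular times, since $\int\dd\beta_t/\beta_t=\infty$. At regular times $U(X_t)\leqslant\bar U_t+a+1$, and at all other times $w_t\leqslant(a+1)\xi_t$.

Integrating $\dd\bar U_t=w_t\dd\beta_t/\beta_t^2$ with \eqref{wover} gives $\bar U_t\leqslant a\ln\beta_t+\zeta$. The growth assumption then yields $\ln(1+|X_t|)=o(\beta_t)$ along regular times. So $w_t\leqslant\frac a2\beta_t+(a+1)\xi_t$ for all large $t$.

Integrating again gives $\bar U_t\leqslant\frac a2\ln\beta_t+\zeta$, hence $\ln(1+|X_t|)\leqslant\zeta\sqrt{\beta_t}$ at regular times. So $w_t\leqslant\zeta\sqrt{\beta_t}+(a+1)\xi_t$, and a last integration shows that $\bar U$ is bounded above. Thus $U(X_t)$ is bounded along regular times, and $\liminf|X_t|<\infty$.
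\end{proof}

\end{document}
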